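\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\vt}{\vartheta}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf The time-and-band limiting problem\\ on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Slepian showed that time-and-band limiting for Fourier series commutes with a second order differential operator. We replace Fourier series by the orthogonal Laurent polynomials of an arbitrary measure on the unit circle, take an arbitrary Borel set as the band, and determine when there are commuting differential operators of bounded order. This happens exactly when the band is an arc and the measure has a Fisher--Hartwig density which is singular only at the ends of the arc. Order two then suffices. Apart from the Lebesgue measure, none of these measures is CMV bispectral. We also prove a Bochner--Krall theorem for the unit circle, which lists the measures whose Christoffel--Darboux kernels commute with differential operators of bounded order, and we solve the CMV bispectral problem for matrix measures of any size.
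\end{abstract}

{\footnotesize
\noindent{\it Mathematics Subject Classification}: 42C05, 47B36, 33C47, 34M35.
}

\section{Introduction}

How well can a signal with frequencies in a given band be concentrated in a given stretch of time? The answer to this question of Shannon lies in the eigenfunctions of an integral operator. They are hard to compute from that operator, because its eigenvalues cluster at $0$ and $1$. Slepian, Landau and Pollak overcame the difficulty by means of a second order differential operator with the same eigenfunctions, see \cite{SP}. Slepian later did the same for Fourier series \cite{Sl}.

The bispectral problem of Duistermaat and Gr\"unbaum \cite{DG} was devised to explain this coincidence. There are now several mechanisms which turn a bispectral family into commuting operators \cite{G,GVZ,CY1,CGYZ}, see \cite{CG} for a recent instance. It is much less clear whether bispectrality is needed.

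The unit circle is a good place to examine this. Gr\"unbaum and Vel\'azquez \cite{GV} replaced the Lebesgue measure of \cite{Sl} by an arbitrary measure, and the powers of $z$ by its orthonormal Laurent polynomials (OLP). They proved that the OLP are eigenfunctions of a differential operator, a property called CMV bispectrality, only in the Lebesgue case. They proposed this rigidity as a test of the link between bispectrality and time-and-band limiting, and they asked whether matrix measures give more solutions.

On the real line the analogous problem has many solutions. They were classified by Bochner \cite{B} for order two, by Castillo and Shapiro \cite{CS} for any order, and by Casper and Yakimov \cite{CY2} for a class of matrix weights. On the circle, later work has changed the type of equation: reflections are allowed in \cite{VZ}, and second order equations with degree dependent coefficients are classified in \cite{BM}. To our knowledge both questions of \cite{GV} have remained open. We answer them here.

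Consider the operator which limits to the first $n+1$ OLP of a measure $\mu$ and to a Borel set $\Omega$. Let $r_n$ be the least positive order of a differential operator commuting with it. Our main result, Theorem~\ref{thm:main}, states that $r_n$ is bounded if and only if $\Omega$ is an arc, with ends $z_1,z_2$ say, and
$$
 d\mu=c_\pm\,|z-z_1|^{\alpha_1}|z-z_2|^{\alpha_2}e^{\gamma\theta}\,d\theta,\qquad z=e^{i\theta},
$$
with one constant on $\Omega$ and another one on its complement. We assume only that both sets carry a part of $\mu$ with infinite support. For these measures $r_n\le2$. For all the others $r_n$ grows at least linearly, provided that $\Omega$ is not dense. Thus Slepian's phenomenon occurs for a large family of measures which are not CMV bispectral. The circular Jacobi measures even allow one end of the band to move freely. CMV bispectrality becomes necessary only when both ends are required to move.

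The case in which $\Omega$ is the whole circle is also of interest. It is the problem of \cite{GV}, except that the differential operator may depend on the cutoff $n$. Theorem~\ref{thm:BK} solves it for arbitrary order. There are four families of solutions, which include point masses of the kind found by Krall on the real line. Finally, Theorem~\ref{thm:matrix} solves the CMV bispectral problem for matrix measures, with no restriction on the size, the order or the leading coefficient.

Section~\ref{sec:sym} turns the commutation into symmetry conditions on the measure, in the tradition of \cite{K}. Section~\ref{sec:two} gives the second order operators. The key to arbitrary order is in Section~\ref{sec:loc}. The leading coefficient of a commuting operator of order $r$ has $2r$ zeros on the Riemann sphere. We show that at least $r/2$ of them lie at $0$, at $\infty$, at each edge of the band, and at each point where the density fails to be meromorphic. Sections~\ref{sec:BK} and \ref{sec:gen} derive the two classifications from this count, and Section~\ref{sec:mat} treats matrix measures. The Appendix constructs the higher order operators by a dimension count, an idea used in \cite{CY1} for bispectral functions.

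\section{Time-and-band limiting and symmetry conditions}\label{sec:sym}

We write $z=e^{i\theta}$ on the unit circle $\T$, and $\vt=z\,d/dz=-i\,d/d\theta$. Let $\mu$ be a finite positive measure on $\T$ with infinite support. Its OLP $x_0,x_1,\dots$ are obtained by orthonormalizing $1,z^{-1},z,z^{-2},z^2,\dots$, see \cite{CMV}. We fix a Borel set $\Omega\subset\T$ such that
$$
 \nu:=\mu|_\Omega
$$
has infinite support. The time-and-band limiting operator is the integral operator on $L^2_\nu$ with kernel $\sum_{k=0}^nx_k(z)\overline{x_k(z')}$. Put
$$
 \cP_n=\spn\{1,z,\dots,z^n\},\qquad \cQ_n=\spn\{1,z^{-1},\dots,z^{-n}\}.
$$
The OLP $x_0,\dots,x_n$ span $z^{-\lceil n/2\rceil}\cP_n$. Conjugation by a power of $z$ is unitary and preserves the order of differential operators. Hence we may work instead with the operator $K_n\colon L^2_\nu\to\cP_n$ defined by
\begin{equation}\label{eq:K}
 \int (K_nf)\,g\,d\mu=\int f\,g\,d\nu,\qquad g\in\cQ_n.
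\end{equation}

\begin{defn}
Let $D=\sum_{k=0}^ra_k\vt^k$ with $a_k\in L^2_\nu$ and $a_r\ne0$. We say that $D$ commutes with $K_n$ if $DK_nf=K_nDf$ in $L^2_\nu$ for all $f\in C^\infty(\T)$. The least order $r\ge1$ of such an operator is denoted by $r_n=r_n(\mu,\Omega)$, with $r_n=\infty$ if there is none.
\end{defn}

Let $F^t$ denote the formal transpose of $F$ with respect to $d\theta$. Suppose that $\nu$ has a smooth positive density $w$ on an open arc, and let $\chi$ be a cutoff function supported there. Then $D=w^{-1}(\partial_z^{n+1}z^n)^t\chi\,\partial_z^{n+1}$ satisfies $DK_n=K_nD=0$. So commuting operators of order $2n+2$ come for free, and the real question is whether $r_n$ stays bounded.

Let $D$ and $D^\#$ be differential operators with Laurent polynomial coefficients. We call a distribution $u$ on $\T$ a {\it solution} if it satisfies the symmetry conditions
\begin{equation}\label{eq:sym}
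 \langle u,(Df)\,g\rangle=\langle u,f\,D^\#g\rangle,\qquad f,g\in C^\infty(\T).
\end{equation}
We call it a {\it local solution} at a point if this holds for all $g$ supported near that point.

\begin{prop}\label{prop:red}
Let $D$ have order $1\le r\le n$ and commute with $K_n$. Then there is a differential operator $D^\#$ of order at most $r$ such that:
\begin{itemize}
\item[(i)] The coefficients of $D$ and $D^\#$ are Laurent polynomials, $D\cP_n\subset\cP_n$ and $D^\#\cQ_n\subset\cQ_n$.
\item[(ii)] $\nu$ is a solution.
\item[(iii)] The identity \eqref{eq:sym} holds for $u=\mu$, $f\in\cP_n$ and $g\in\cQ_n$.
\end{itemize}
Only the powers $z^j$ with $|j|\le r$ occur in these coefficients. Conversely, for operators of any order, (i)--(iii) imply that $D$ commutes with $K_n$.
\end{prop}

\begin{proof}
Laurent polynomials which agree $\nu$-a.e.\ are equal. Taking $g=\overline f$ in \eqref{eq:K} shows that $K_n$ is injective on $\cP_n$. Hence $\cP_n=K_n\cP_n$, and the commutation gives $D\cP_n\subset\cP_n$. Write $D$ in powers of $d/dz$ and apply it to $1,z,\dots,z^r$. We find that its coefficients are, $\nu$-a.e., polynomials in $z$, and we replace them by these polynomials. The same argument applies to $z^{-n}Dz^n$ in the variable $1/z$. These two facts give the bound $|j|\le r$.

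The pairing $\int fg\,d\mu$ between $\cP_n$ and $\cQ_n$ is non-degenerate. Let $M\colon\cQ_n\to\cQ_n$ be the transpose of $D|_{\cP_n}$. For smooth $f$ and $g\in\cQ_n$,
\begin{equation}\label{eq:chain}
 \int(Df)g\,d\nu=\int(K_nDf)g\,d\mu=\int(DK_nf)g\,d\mu=\int(K_nf)Mg\,d\mu=\int f\,Mg\,d\nu,
\end{equation}
that is, $D^t(g\nu)=(Mg)\nu$. By the Leibniz rule, $D^t(g\nu)=\sum_{k\le r}g^{(k)}u_k$ for every smooth $g$, where the $u_k$ are distributions and the derivatives are taken with respect to $1/z$. Choosing $g=1,z^{-1},\dots,z^{-r}$ in turn gives $u_k=b_k\nu$, with $b_k$ a polynomial in $1/z$. The operator $D^\#g=\sum b_kg^{(k)}$ satisfies (ii) and equals $M$ on $\cQ_n$. This proves (i) and (iii). The bound on the powers of $z$ in $D^\#$ is obtained as for $D$.

Conversely, (i)--(iii) give all the equalities in \eqref{eq:chain} but the second one, with $M=D^\#$, as well as the equality of the two ends. So the second one holds too, and $K_nDf=DK_nf$.
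\end{proof}

\begin{prop}\label{prop:pearson}
In the situation of Proposition~\ref{prop:red}, let $a=a_r$. There is a rational function $\phi$, depending only on $\nu$, such that $a\phi$ is a Laurent polynomial and:
\begin{itemize}
\item[(i)] $a(\vt-\phi)\nu=0$. On each arc of $\T\setminus\{a=0\}$, the measure $\nu$ has an analytic density which solves $\vt w=\phi w$ and is either positive or identically zero.
\item[(ii)] $(D^\#)^t=wDw^{-1}$ for every non-zero solution of $\vt w=\phi w$ in a complex domain.
\item[(iii)] $\langle a(\vt-\phi)\mu,z^d\rangle=0$ for $|d|\le n-r$.
\end{itemize}
\end{prop}

\begin{proof}
For any distribution $u$ we can write
\begin{equation}\label{eq:Lk}
 D^t(gu)-(D^\#g)u=\sum_{k=0}^r(\vt^kg)\,L_ku,
\end{equation}
where the $L_k$ are differential operators of order at most $r-k$ with Laurent polynomial coefficients. Thus $u$ is a solution if and only if $L_ku=0$ for all $k$. We have $L_{r-1}=(-1)^rr\,(a\vt-c)$ for a Laurent polynomial $c$, so (i) holds with $\phi=c/a$. Since $\nu$ has infinite support, its density $w$ is positive on some arc. There $\phi=\vt w/w$, so $\phi$ depends only on $\nu$. On the same arc $D^\#=w^{-1}D^tw$, so $(D^\#)^t=\sum a_k(\vt-\phi)^k$. This identity between operators with rational coefficients is (ii).

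Finally, Proposition~\ref{prop:red}(iii) with $f=z^{l+d}$ and $g=z^{-l}$ gives $\sum_k(-l)^k\langle L_k\mu,z^d\rangle=0$. If $|d|\le n-r$ this holds for at least $r+1$ values of $l$, so every $\langle L_k\mu,z^d\rangle$ vanishes.
\end{proof}

Since the density is real, the form $dw/w=\phi\,dz/z$ has poles of equal order, with conjugate residues, at $\zeta$ and $1/\overline\zeta$. We call its residue at a simple pole the {\it exponent} at that point. The exponent is $0$ where there is no pole.

\section{The second order operators}\label{sec:two}

Take two distinct points of $\T$. After a rotation they are $z_1=e^{-i\omega}$ and $z_2=e^{i\omega}$, with $0<\omega<\pi$. They bound the arcs $I=\{-\omega<\theta<\omega\}$ and $I'=\{\omega<\theta<2\pi-\omega\}$. On $I\cup I'$ define
\begin{equation}\label{eq:w}
 w=|z-z_1|^{\alpha_1}|z-z_2|^{\alpha_2}e^{\gamma\theta},\qquad \alpha_1,\alpha_2>-1,\quad\gamma\in\R,
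\end{equation}
and set $p=\cos\theta-\cos\omega$ and $\sigma=(\alpha_1+\alpha_2)/2$.

\begin{thm}\label{thm:two}
Let $\Omega=I$ and
\begin{equation}\label{eq:FH}
 d\mu=w\,(c_+1_I+c_-1_{I'})\,d\theta,\qquad c_\pm>0.
\end{equation}
For $n\ge0$ put $N=n/2$ and
$$
 H=\frac1w\,\frac{d}{d\theta}\,p\,w\,\frac{d}{d\theta}+N(N+1+\sigma)\cos\theta+N\gamma\sin\theta.
$$
Then $D=z^NHz^{-N}$ commutes with $K_n$. It has $n+1$ distinct eigenvalues on $\cP_n$, so its eigenfunctions in $\cP_n$ are eigenfunctions of $K_n$.
\end{thm}

\begin{proof}
A direct calculation gives
$$
 \frac{(pw)'}{w}=-(1+\sigma)\sin\theta+\gamma\cos\theta+b,\qquad b=\frac{\alpha_1-\alpha_2}{2}\sin\omega-\gamma\cos\omega.
$$
Hence, for $e_k=e^{ik\theta}$,
\begin{equation}\label{eq:tri}
\begin{aligned}
 He_k={}&\tfrac12(N-k)(N+k+1+\sigma-i\gamma)\,e_{k+1}+(k^2\cos\omega+ikb)\,e_k\\
 &+\tfrac12(N+k)(N-k+1+\sigma+i\gamma)\,e_{k-1}.
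\end{aligned}
\end{equation}
So $H$ preserves $\spn\{e_{-N},e_{-N+1},\dots,e_N\}$. Therefore $D$ preserves $\cP_n$ and $D^\#=z^{-N}Hz^N$ preserves $\cQ_n$. Since $pw$ tends to zero at $z_1$ and $z_2$, integration by parts shows that $w1_I$ and $w1_{I'}$ are both solutions. The commutation follows from Proposition~\ref{prop:red}.

As $H$ has real coefficients, $D$ is Hermitian on $\cP_n\subset L^2_\mu$, hence diagonalizable. The off-diagonal entries of the tridiagonal matrix \eqref{eq:tri} do not vanish, because $1+\sigma>0$. Thus the eigenvalues are simple.
\end{proof}

The matrix \eqref{eq:tri} gives the eigenfunctions of $K_n$ without any knowledge of the OLP. In the OLP basis the operator, conjugated by $z^{\lceil n/2\rceil}$, is Hermitian and raises the index by at most two. It is therefore a five-diagonal matrix, which commutes with the full matrix $(\int_\Omega x_k\overline{x_j}\,d\mu)_{j,k=0}^n$.

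For $\alpha_1=\alpha_2=\gamma=0$ and $c_+=c_-$ we recover the operator of \cite{Sl}. In general $H$ is a Heun operator, and Theorem~\ref{thm:two} is a circular form of the classical double orthogonality of Heun polynomials \cite{Ro}. When $\alpha_2=0$ and $c_+=c_-$, the Cayley transform relates it to the pseudo-Jacobi polynomials of \cite{BO} and to the construction in \cite{G}. The difficulty lies in the converse, which needs control of operators of every order.

\section{The symmetry conditions: local analysis}\label{sec:loc}

Let $t$ be a local coordinate and $\partial=d/dt$. We call an operator {\it regular} if its coefficients are holomorphic at $t=0$, and we write $\ord E$ for the order of vanishing of its leading coefficient. An operator $E$ of order $r$ with meromorphic coefficients has an expansion
$$
 E=t^{-J}P(t\partial)+\sum_{j>-J}t^jP_j(t\partial),\qquad P\ne0,
$$
with polynomials of degree at most $r$. We call $t^{-J}P(t\partial)$ its lowest term. Three facts are immediate.
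\begin{itemize}
\item[(a)] $\ord E\ge r-J$.
\item[(b)] If $E$ is regular and $J\ge1$, then $P(0)=\dots=P(J-1)=0$.
\item[(c)] If $h$ is $t^\beta$ times a holomorphic unit, the lowest term of $h^{-1}Eh$ is $t^{-J}P(t\partial+\beta)$.
\end{itemize}

\begin{lem}\label{lem:conj}
Let $E$ have order $r$, and let $h'/h$ have a pole of order $m\ge1$ at $t=0$. If $m=1$, assume that the residue $\beta$ is not an integer with $|\beta|<r/2$. If $E$ and $h^{-1}Eh$ are regular, then $\ord E\ge mr/2$.
\end{lem}

\begin{proof}
Let $m=1$ and suppose that $2J>r$. By (b) and (c), $P$ vanishes on $\{0,\dots,J-1\}$ and on its translate by $\beta$. These sets must overlap, so $\beta$ is an integer and their union has $J+|\beta|\le r$ elements. Then $|\beta|<r/2$, which is excluded. Thus $2J\le r$, and (a) applies.

For $m\ge2$, give $t$ the weight $-1$ and $\partial$ the weight $m$. The associated graded algebra is the commutative algebra $\C[t^{\pm1},\tau]$. If $E$ has weight $q$, its part of top weight is $t^{-q}R(t^m\tau)$ for a non-zero polynomial $R$ of degree at most $r$. That of $h^{-1}Eh$ is $t^{-q}R(t^m\tau+c)$, where $c=\lim t^mh'/h\ne0$. In a regular operator, $t^{-q}(t^m\tau)^k$ can occur only for $k\ge q/m$. So $R$ vanishes to order at least $q/m$ at both $0$ and $c$, and $q\le mr/2$. Since the leading term of $E$ has weight $mr-\ord E\le q$, the lemma follows.
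\end{proof}

At a point $\zeta\in\T$ we use the coordinate $t=\theta-\arg\zeta$. Given $\alpha>-1$ and a holomorphic unit $v$, we write $h_+$ and $h_-$ for the restrictions of $|t|^\alpha v(t)\,dt$ to $t>0$ and $t<0$.

\begin{lem}\label{lem:roots}
Let $E$ and $E^\#$ be regular, and suppose that $\int(Ef)g\,h_+=\int f(E^\#g)\,h_+$ for all smooth $f,g$ with $g$ supported near $0$. If the lowest term of $E$ is $t^{-J}P(t\partial)$ with $J\ge1$, then $P(\lambda)$ is divisible by
$$
 \prod_{j=0}^{J-1}(\lambda-j)(\lambda+\alpha-j).
$$
In all cases $\ord E\ge r/2$, where $r$ is the order of $E$.
\end{lem}

\begin{proof}
With $h=t^\alpha v$, the operator $hEh^{-1}=(E^\#)^t$ is regular. By (b) and (c), $P$ vanishes at $j$ and at $j-\alpha$ for $0\le j<J$. It remains to prove that a point $j$ common to both lists is a double root. For such a point, $\alpha$ and $l=J-1-\alpha-j$ are non-negative integers. Take $f=t^{j+\epsilon}$ and $g=\chi t^l$, where $\chi$ is a cutoff function equal to $1$ near $0$. Then
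$$
 (Ef)\,g\,h=t^{\epsilon-1}\big(P(j+\epsilon)+t\,G(t,\epsilon)\big)\chi v,
$$
with $G$ holomorphic. The identity $\int(Ef)g\,h_+=\int f(E^\#g)h_+$ holds for large $\epsilon$ by integration by parts, hence for all $\epsilon>0$ by analyticity. Letting $\epsilon\to0$ gives
$$
 P'(j)\,v(0)+\int(Et^j)\,g\,h_+=\int t^j(E^\#g)\,h_+.
$$
The two integrals are equal by hypothesis, so $P'(j)=0$. Thus $2J\le r$, which is also true when $J\le0$, and the last statement follows from (a).
\end{proof}

We return to the situation of Propositions~\ref{prop:red} and \ref{prop:pearson}. Suppose that $dw/w$ has at most a simple pole at $\zeta\in\T$, with exponent $\alpha>-1$. The solutions of $\vt w=\phi w$ on the two sides of $\zeta$ give measures $h_\pm$ as above. We shall use the following facts.
\begin{itemize}
\item[(S1)] If $\alpha\in\Z$, then $h_++(-1)^\alpha h_-=t^\alpha v\,dt$ is a local solution.
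\item[(S2)] If $\alpha\notin\Z$, then $h_+$ and $h_-$ are local solutions.
\end{itemize}
Indeed, by Proposition~\ref{prop:pearson}(ii), the operators $L_k$ in \eqref{eq:Lk} annihilate $h_\pm$ away from $t=0$. This gives (S1) by continuity. For $\beta\notin\Z$ the distributions $t_+^\beta$ satisfy $\partial t_+^\beta=\beta t_+^{\beta-1}$ and $t\,t_+^\beta=t_+^{\beta+1}$. So $L_kh_+=F_k(t)\,t_+^{\alpha-r}$ with $F_k$ holomorphic and zero for $t>0$. Hence $L_kh_+=0$, and likewise for $h_-$.

\begin{defn}
The {\it index} $m_\zeta$ of $\nu$ at a point $\zeta$ of the Riemann sphere is defined as follows.
\begin{itemize}
\item At $0$ and $\infty$, it is the larger of $1$ and the order of the pole of $dw/w$.
\item If $\zeta\ne0,\infty$ is a multiple pole of $dw/w$, or a simple pole with non-integer exponent, it is the order of the pole.
\item At any other point $w$ is meromorphic. We set $m_\zeta=1$ if $\zeta\in\T$ and $\nu$ has a {\it jump} there, meaning that its densities on the two sides are different multiples of this meromorphic function. Otherwise $m_\zeta=0$.
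\end{itemize}
\end{defn}

Let $\ord_\zeta D$ be the order of vanishing of the leading coefficient of $D$ in a local coordinate at $\zeta$. Since $\vt$ has simple zeros at $0$ and $\infty$, these orders add up to $2r$.

\begin{prop}\label{prop:count}
Let $D$ commute with $K_n$ and have order $1\le r\le n$. If $n$ is larger than a constant depending only on $\nu$, then $\ord_\zeta D\ge m_\zeta\,r/2$ for every $\zeta$. Consequently,
\begin{equation}\label{eq:four}
 \sum_\zeta m_\zeta\le4.
\end{equation}
If equality holds in \eqref{eq:four}, then $\ord_\zeta D=m_\zeta\,r/2$ for every $\zeta$.
\end{prop}

\begin{proof}
At $\zeta=0$, both $D$ and $z^nD^\#z^{-n}$ are regular, since they preserve $\cP_n$ and have order at most $n$. So is the transpose of the latter with respect to $dz$, which is
$$
 z^{-n-1}(D^\#)^tz^{n+1}=h^{-1}Dh,\qquad h=z^{n+1}/w.
$$
Here $h'/h=(n+1-\phi)/z$. Either this has a pole of order $m_0\ge2$, or it has a simple pole whose residue has modulus at least $n/2$ for large $n$. Lemma~\ref{lem:conj} applies in both cases. The same argument works at $\infty$, with $z^{-n}Dz^n$ and the variable $1/z$.

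At the points of the second kind in the definition, apply Lemma~\ref{lem:conj} to $D$ and $wDw^{-1}=(D^\#)^t$.

At a jump, the exponent is a non-negative integer because $\nu$ is finite. By (S1), subtracting a multiple of $t^\alpha v\,dt$ from $\nu$ and rescaling gives a local solution $h_++M\delta_0$. For $q\ge1$, the operators $tD^qt$ and $t(D^\#)^qt$ are transposes of each other with respect to it, and $\delta_0$ contributes nothing to either side of this identity. Lemma~\ref{lem:roots} gives $q\ord_\zeta D+2\ge qr/2$. Now let $q\to\infty$.
\end{proof}

The case of equality also rules out solutions concentrated at a point.

\begin{prop}\label{prop:point}
Suppose that $\zeta\in\T$ has index $1$ and exponent $\alpha>-1$, and that $\ord_\zeta D=r/2$. Then no non-zero distribution supported at $\zeta$ is a local solution.
\end{prop}

\begin{proof}
There is a local solution $h_++M\delta_0$, by (S2) or by the previous proof. Suppose that $u\ne0$ is a local solution supported at $\zeta$, of order $k-1$. The functions $f$ with $\langle u,fg\rangle=0$ for all $g$ are the multiples of $t^k$. By \eqref{eq:sym}, this ideal is preserved by $D$ and $D^\#$. So $t^{-k}Dt^k$ and $t^{-k}D^\#t^k$ are regular. Replacing $f$ by $t^kf$, or $g$ by $t^kg$, in the symmetry conditions for $h_++M\delta_0$, we see that both pairs
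$$
 (t^{-k}Dt^k,\;D^\#),\qquad(D,\;t^{-k}D^\#t^k)
$$
satisfy the hypothesis of Lemma~\ref{lem:roots} for the measure $t^kh_+$.

Let $t^{-J}P(t\partial)$ be the lowest term of $D$. By (a), $2J\ge r\ge\deg P$. The lemma shows that $P(\lambda+k)$ and $P(\lambda)$ are divisible by one and the same polynomial of degree $2J>0$. Hence $P$ is non-constant and $P(\lambda+k)=P(\lambda)$, which is impossible.
\end{proof}

\section{The symmetry conditions: a Bochner--Krall theorem}\label{sec:BK}

We now find the measures allowed by Proposition~\ref{prop:count}. Consider the following four families, together with their rotations and positive multiples.
\begin{itemize}
\item[(A)] $|Q(z)|^2\,|z-1|^\alpha e^{\gamma\theta}\,d\theta$ on $0<\theta<2\pi$, plus finitely many point masses anywhere on $\T$. Here $\alpha>-1$, $\gamma\in\R$, and $Q\ne0$ is a rational function without poles on $\T$.
\item[(B)] $w\,(c_+1_I+c_-1_{I'})\,d\theta+M_1\delta_{z_1}+M_2\delta_{z_2}$, with $w$ as in \eqref{eq:w}. Here $c_\pm\ge0$ are not both zero, $M_j\ge0$, and $M_j=0$ unless $\alpha_j$ is an integer.
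\item[(C)] $|(1-bz)^\beta|^2\,d\theta$, with $0<|b|<1$ and $\beta\in\C$.
\item[(D)] $e^{\re(\beta z)}\,d\theta$, with $\beta\in\C$.
\end{itemize}

\begin{prop}\label{prop:list}
If $r_n(\mu,\Omega)\le n$ for infinitely many $n$, then $\nu$ belongs to one of the families (A)--(D).
\end{prop}

\begin{proof}
Take $D$ as in Proposition~\ref{prop:count}. We have $m_\zeta=m_{1/\overline\zeta}$, and in particular $m_0=m_\infty\ge1$. The measure $\nu$ has finitely many atoms. When equality holds in \eqref{eq:four}, the coefficient $a$ does not vanish at the points of index $0$. By Proposition~\ref{prop:pearson}, these points are then neither atoms of $\nu$ nor poles of $\phi$.

If $m_0=2$, equality holds and all points other than $0,\infty$ have index $0$. The density is positive and analytic on $\T$, and $\vt\log w\in\spn\{z^{-1},1,z\}$. As $\log w$ is real and periodic, we are in (D).

Now let $m_0=1$. The indices in $\C\setminus\{0\}$ add up to at most $2$, which leaves four cases.

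{\it The sum is at most $1$.} After a rotation, only $z=1$ may have a positive index. On $0<\theta<2\pi$ the density is then the restriction of a single meromorphic function. All the poles of $dw/w$ are simple, and the exponents outside $\{0,1,\infty\}$ are integers. They are equal at $\zeta$ and $1/\overline\zeta$, and they are even and non-negative on $\T\setminus\{1\}$. Dividing $w$ by a suitable $|Q|^2|z-1|^\alpha$ leaves a function $Cz^\kappa$ which is positive on the arc, that is, a multiple of $e^{\gamma\theta}$. This is (A).

{\it One point has index $2$.} It lies on $\T$, and the density is positive on the rest of $\T$. Near that point $\log w\sim c/t$ with $c\ne0$ real. So $w$ is not integrable on one side, and this case does not occur.

{\it Two points off $\T$ have index $1$.} They are $1/b$ and $\overline b$ with $0<|b|<1$, with exponents $\beta$ and $\overline\beta$. Then $w/|(1-bz)^\beta|^2=Cz^\kappa$ is positive and analytic on all of $\T$, hence constant. This is (C).

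{\it Two points of $\T$ have index $1$.} On each of the two arcs between them, the density is a multiple of \eqref{eq:w}, with $\alpha_j>-1$ by integrability. Atoms can only occur at $z_1$ and $z_2$. If $\alpha_j\notin\Z$, an atom at $z_j$ would be a local solution by (S2), against Proposition~\ref{prop:point}. This is (B).
\end{proof}

When $\Omega=\T$, the operator $K_n$ is the orthogonal projection onto $\cP_n$, given by the Christoffel--Darboux kernel. Proposition~\ref{prop:exist} in the Appendix provides commuting operators of bounded order for every measure in (A)--(D). We thus obtain the following analogue of the Bochner--Krall classification.

\begin{thm}\label{thm:BK}
For a measure $\mu$ on $\T$ with infinite support, the following are equivalent:
\begin{itemize}
\item[(i)] $r_n(\mu,\T)\le n$ for infinitely many $n$.
\item[(ii)] The sequence $r_n(\mu,\T)$ is bounded.
\item[(iii)] $\mu$ belongs to one of the families (A)--(D).
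\end{itemize}
\end{thm}

\section{The general time-and-band limiting problem}\label{sec:gen}

For a general band there is one more obstacle. The operator $K_n$ sees the part of $\mu$ outside $\Omega$ only through finitely many moments. So we do not know that $\mu$ is a solution, and the operators $D$ change with $n$. The next result deals with this.

\begin{prop}\label{prop:gap}
Suppose that $\nu$ vanishes on an open arc, that $\mu\ne\nu$, and that $r_n\le n/5$ for infinitely many $n$. Then, after a rotation, $\mu$ has the form \eqref{eq:FH} and $\nu=\mu|_I$.
\end{prop}

\begin{proof}
Let $n$ be large and let $D$ be a commuting operator of order $1\le r\le n/5$.

{\it Step 1: the measure $\nu$.} There are at least two points of $\T$ at which the density of $\nu$ is non-zero on exactly one side. Each has positive index, so we are in the last case of Proposition~\ref{prop:list}. After a rotation,
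$$
 d\nu=c\,w1_I\,d\theta+M_1\delta_{z_1}+M_2\delta_{z_2},\qquad c>0.
$$
By Proposition~\ref{prop:count}, $r=2s$ is even and $a$ is a constant multiple of $p^s$. Proposition~\ref{prop:point} applies at $z_1$ and at $z_2$.

{\it Step 2: the moments of $\mu$.} Put $\ell=p(\vt-\phi)$. By Proposition~\ref{prop:pearson}(iii), $\ell\mu$ annihilates $p^{s-1}z^d$ for $|d|\le n-r$. These functions span the trigonometric polynomials of degree at most $n-r+s-1$ which vanish to order $s-1$ at $z_1$ and $z_2$. Hence, on all trigonometric polynomials of that degree, $\ell\mu$ agrees with an element of the space $U$ spanned by $\delta^{(k)}_{z_j}$, $j=1,2$, $k\le s-2$. The operator $\ell$ acts on $U$ triangularly, with diagonal entries which are non-zero multiples of $k+1+\alpha_j$. So it is bijective on $U$, and there is $u\in U$ such that
\begin{equation}\label{eq:trunc}
 \langle\ell(\mu-u),z^d\rangle=0,\qquad|d|\le n-r.
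\end{equation}

For a distribution $y$ with moments $y_d=\langle y,z^d\rangle$, the equation $\langle\ell y,z^d\rangle=0$ has the form
$$
 (d+1+\sigma-i\gamma)\,y_{d+1}+\kappa_d\,y_d+(d-1-\sigma-i\gamma)\,y_{d-1}=0.
$$
The first coefficient is non-zero for $d\ge0$ and the last one for $d\le0$. Thus $y_0$ and $y_1$ determine the other moments. The measures $w1_I$ and $w1_{I'}$ are independent and are annihilated by $\ell$, so their combinations realize every pair $(y_0,y_1)$. By \eqref{eq:trunc}, there are constants $c_\pm$ such that
$$
 \mu_n:=w\,(c_+1_I+c_-1_{I'})\,d\theta+u
$$
has the same moments as $\mu$ for $|d|\le n-r$.

{\it Step 3: $\mu_n$ is a solution.} Consider $B(f,g)=\langle\mu_n,(Df)g-fD^\#g\rangle$. It depends only on the derivatives of $f$ and $g$ of order less than $r+s$ at $z_1$ and $z_2$. For the contribution of $u$ this is clear. For that of $w$ it follows from (S2) if $\alpha_j\notin\Z$, and from integration by parts if $\alpha_j\in\Z$.

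For $f\in\cP_{n-2r}$ and $g\in\cQ_{n-2r}$, only moments with $|d|\le n-r$ occur in $B(f,g)$. So $B(f,g)=0$ by Proposition~\ref{prop:red}(iii). These two spaces have dimension greater than $3r=2(r+s)$. By Hermite interpolation they realize all values of the derivatives in question. Hence $B=0$.

{\it Step 4: conclusion.} At $z_j$ there are local solutions of the forms $h_++M\delta_0$ and $h_-+M'\delta_0$. This follows from (S2), or from (S1) and the fact that $\nu$ is a solution. By Proposition~\ref{prop:point}, near $z_j$ the solution $\mu_n$ is a combination of these two. So $\mu_n$ lies in the space
$$
 V=\spn\{w1_I\,d\theta,\;w1_{I'}\,d\theta,\;\delta_{z_1},\;\delta_{z_2}\},
$$
which does not depend on $n$. Finitely many moments separate the elements of $V$, and $n-r\to\infty$. Therefore $\mu_n=\mu$ for all large $n$ under consideration.

Fix such an $n$. Then $\rho=\mu-\nu$ is a non-zero solution in $V$, and it is singular with respect to $\nu$. So $\rho$ is a multiple of $w1_{I'}\,d\theta$ plus atoms, and the multiple is positive by Proposition~\ref{prop:point}. If $\alpha_j\notin\Z$, neither $\nu$ nor $\rho$ has an atom at $z_j$, by (S2) and Proposition~\ref{prop:point}. If $\alpha_j\in\Z$, a combination of $\nu$ and $\rho$ with non-zero coefficients differs from the local solution in (S1) by a multiple of $\delta_{z_j}$, which must vanish. At most one of the mutually singular measures $\nu,\rho$ has an atom at $z_j$, so neither has.
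\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\mu$ be a measure on $\T$, and let $\Omega$ be a Borel set such that $\mu|_\Omega$ and $\mu|_{\T\setminus\Omega}$ have infinite support. The following are equivalent:
\begin{itemize}
\item[(i)] For infinitely many $n$, the operator $K_n$ commutes with a differential operator whose order is positive and bounded independently of $n$.
\item[(ii)] For every $n$, it commutes with a second order differential operator.
\item[(iii)] After a rotation, $\mu$ has the form \eqref{eq:FH} and $\Omega=I$ up to a null set.
\end{itemize}
If these conditions fail and $\Omega$ is not dense in $\T$, then $r_n>n/5$ for all large $n$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:two} shows that (iii) implies (ii), and (ii) clearly implies (i). The last statement follows from Proposition~\ref{prop:gap}. By the same proposition, it only remains to prove that (i) forces $\nu$ to vanish on an open arc.

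The leading coefficients of the operators in (i) lie in a fixed finite-dimensional space of Laurent polynomials $a$ for which $a\phi$ is also a Laurent polynomial. Normalize them and pass to a subsequence converging to some $a\ne0$. Proposition~\ref{prop:pearson}(iii) gives $a(\vt-\phi)\mu=0$. Thus, outside a finite set, $\mu$ and $\nu$ both have densities which are positive or identically zero on each arc. Since $\mu-\nu$ has infinite support, it is non-zero on one of these arcs. It is absolutely continuous there and singular with respect to $\nu$, so $\nu$ vanishes on that arc.
\end{proof}

Call an arc {\it prolate} for $\mu$ if it satisfies the hypothesis and the equivalent conditions of Theorem~\ref{thm:main}.

\begin{cor}\label{cor:move}
Suppose that $\mu$ has two prolate arcs with different pairs of ends.
\begin{itemize}
\item[(i)] If they have a common end, say $z=1$, then $\mu$ is a circular Jacobi measure,
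$$
 d\mu=C\,|z-1|^\alpha e^{\gamma\theta}\,d\theta,\qquad0<\theta<2\pi.
$$
For such a measure every arc with exactly one end at $1$ is prolate.
\item[(ii)] If they have no common end, then $\mu$ is a multiple of the Lebesgue measure.
\end{itemize}
\end{cor}

\begin{proof}
The density is positive and analytic at every point which is not an end of both arcs. So in \eqref{eq:FH} such an end has exponent $0$ and no jump. In case (ii) this also forces $\gamma=0$. The second claim in (i) is Theorem~\ref{thm:two} with $\alpha_2=0$ and $c_+=c_-$.
\end{proof}

\section{The matrix valued CMV bispectral problem}\label{sec:mat}

Let $W$ be an $N\times N$ positive semidefinite matrix measure on $\T$ such that $\langle f,g\rangle=\int g^\dag\,dWf$ is an inner product on $\C[z,z^{-1}]^N$. Let $\cL_n$ consist of the vector Laurent polynomials which involve only the first $n+1$ of the powers $1,z^{-1},z,z^{-2},\dots$. The columns of the matrix OLP $X_n$ form an orthonormal basis of $\cL_n\ominus\cL_{n-1}$. We ask for a differential operator $D$, with matrix Laurent polynomial coefficients, such that
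\begin{equation}\label{eq:eig}
 DX_n=X_n\Lambda_n
\end{equation}
for some constant matrices $\Lambda_n$. The other usual convention, with operators acting on the right, is the transpose of this one.

\begin{thm}\label{thm:matrix}
An operator of positive order satisfying \eqref{eq:eig} for all but finitely many $n$ exists if and only if, for a constant invertible matrix $T$,
\begin{equation}\label{eq:cov}
 T^\dag\,dW\,T=z^AW_1z^{-A}\,d\theta\;\oplus\;dW_2.
\end{equation}
Here $A$ is a diagonal integer matrix, $W_1$ is a constant positive definite matrix, and the matrix measure $W_2$ is arbitrary and may be absent. In that case the first order operator $T\big((\vt-A)\oplus0\big)T^{-1}$ satisfies \eqref{eq:eig} for all $n$.
\end{thm}

\begin{proof}
Since $\vt-A=z^A\vt z^{-A}$, the last operator is Hermitian for the measure \eqref{eq:cov}. It preserves every $\cL_n$, so it satisfies \eqref{eq:eig}.

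Conversely, let $D$ have order $r\ge1$. For large $n$ it preserves $\cL_n$ and its orthogonal complement, so it has an adjoint $D^*$ on $\C[z,z^{-1}]^N$ with the same property. The operator $z^{-k}Dz^k$ is a polynomial in $k\in\Z$ of degree at most $r$. Hence so is its adjoint $z^{-k}D^*z^k$, which means that $D^*$ is a differential operator; compare the ad-conditions in \cite{GV}. Replacing $D$ by $D+D^*$ or $i(D-D^*)$, we may assume that $D=D^*$, still with positive order $r$.

Write $D=\sum_jz^jP_j(\vt)$ with matrix polynomials $P_j$. The invariance of $\cL_n$ gives $P_j(k)=0$ for all large $k$ if $j>0$, and for all large $-k$ if $j<0$. Thus $D=P(\vt)$, where $P(\lambda)=\sum_{j\le r}C_j\lambda^j$ and $C_r\ne0$.

Normalize $\int dW=1$ by a constant change of basis, and put $\widehat W_k=\int z^{-k}dW$. The relation $D=D^*$ reads
$$
 \widehat W_k\,P(l)=P(l+k)^\dag\,\widehat W_k,\qquad k,l\in\Z.
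$$
For $k=0$ it says that the $C_j$ are Hermitian. The coefficients of $l^r$ and $l^{r-1}$ give
$$
 [\widehat W_k,C_r]=0,\qquad[\widehat W_k,C_{r-1}]=rk\,C_r\widehat W_k.
$$
So an eigenspace of $C_r$ with eigenvalue $c\ne0$ splits off a direct summand of $W$. Let $A$ be the compression of $-C_{r-1}/(rc)$ to this eigenspace. There we have $[A,\widehat W_k]=k\widehat W_k$, so $\widehat W_k$ raises the eigenvalues of $A$ by $k$. Keep only the eigenvalues in one class modulo $\Z$, and add a constant to $A$ to make them integers. The corresponding summand of $W$ has density $z^AW_1z^{-A}$ with $W_1=\frac1{2\pi}\sum_k\widehat W_k$, a finite sum. Finally $W_1>0$, since $W_1v=0$ would give $z^Av$ zero norm.
\end{proof}

For $N=1$ this is the theorem of \cite{GV} on CMV bispectrality. For $N\ge2$ there are irreducible solutions, such as the density $\left(\begin{smallmatrix}1&cz\\ \overline cz^{-1}&1\end{smallmatrix}\right)$ with $0<|c|<1$. All of them are explained by a rotational symmetry, and nothing new appears at higher order.

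\section{Conclusions and outlook}

The test proposed in \cite{GV} has a precise outcome. If commuting operators are required for all arcs, the property is equivalent to CMV bispectrality. If they are required for one arc, or for all the arcs issuing from one point, it is strictly weaker. What governs the phenomenon is the inequality \eqref{eq:four}, and orders higher than two add nothing to time-and-band limiting.

The same inequality points to integrable systems. Without atoms, the weights in (B) and (C) are of the type whose Toeplitz determinants give tau functions of the sixth Painlev\'e equation \cite{FW}. The weight (D) leads to the discrete Painlev\'e II equation \cite{PS}.

Some questions remain. We have not classified the cases in which only a commuting band matrix is assumed, nor time-and-band limiting for matrix measures or Sobolev products. We also do not know the best constant in the bound $r_n>n/5$.

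\section{Appendix}

Here we prove the existence part of Theorem~\ref{thm:BK}.

\begin{prop}\label{prop:exist}
If $\mu$ belongs to one of the families (A)--(D), then $r_n(\mu,\T)$ is bounded. It is at most $2$ in (C), in (D), and in (B) when there are no atoms.
\end{prop}

\begin{proof}
Fix $n$, and let $w$ be a non-zero branch of the density of $\mu$. Call an operator with meromorphic coefficients {\it formally symmetric} if it equals its formal transpose with respect to the form $wz^{-n-1}dz$. This makes sense everywhere because $dw/w$ is rational. In a local coordinate, write the form as $\varpi\,dt$. A formally symmetric operator has even order. The operators $\varpi^{-1}\partial^kb\,\varpi\,\partial^k$ show that any meromorphic function $b$ occurs as a leading coefficient in order $2k$.

Call a formally symmetric germ $E$ {\it admissible} at $\zeta$ if it is regular there and, when $\zeta\in\T$,
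$$
 \int(Ef)g\,z^{-n}d\mu=\int f(Eg)\,z^{-n}d\mu
$$
for $g$ supported near $\zeta$. At $\infty$ we ask instead that $z^{-n}Ez^n$ be regular, and we apply the constructions below to this conjugate and to the form $wz^{n-1}dz$. An operator $D$ which is admissible everywhere preserves $\cP_n$. With $D^\#=z^{-n}Dz^n$, it satisfies (i)--(iii) of Proposition~\ref{prop:red}, so it commutes with $K_n$. We need such a $D$ of positive order.

Let $\Sigma$ be the finite set formed by $0$, $\infty$, the poles of $dw/w$, the atoms, and the distinguished points of $\T$ in (A) or (B). Outside $\Sigma$, every regular formally symmetric germ is admissible. Holomorphic functions are admissible, and if $E,F$ are admissible, so are $EF+FE$ and $[E,[E,F]]$. Hence the coefficients of $\partial^{2k}$ in the admissible germs of order at most $2k$ at $\zeta$ form an ideal. We shall see that it is non-zero, so it is generated by some $t^{e_\zeta(k)}$. The function $e_\zeta$ is subadditive, and $e_\zeta(0)=0$.

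Consider the formally symmetric operators of order at most $2s$ whose coefficients are rational with poles in $\Sigma$. Map such an operator to its germs at the points of $\Sigma$, modulo admissible germs. The kernel consists of the everywhere admissible operators. This map is filtered by the order. Its $k$-th graded piece sends a rational leading coefficient to its germs modulo $t^{e_\zeta(k)}$. A leading coefficient in order $2k$ is a section of a line bundle of degree $4k$ on the sphere. By Riemann--Roch, this piece has Fredholm index $4k+1-\sum_\zeta e_\zeta(k)$. The Fredholm index is additive in exact sequences, so the kernel has dimension at least
\begin{equation}\label{eq:RR}
 \sum_{k=0}^s\Big(4k+1-\sum_{\zeta\in\Sigma}e_\zeta(k)\Big).
\end{equation}
Its elements of order zero are constants. So it suffices to make \eqref{eq:RR} at least $2$, with $s$ independent of $n$. We use four local estimates.

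1. Suppose that $\zeta$ is not an atom, and let $m$ be the larger of $1$ and the order of the pole of $d\varpi/\varpi$. Then $L=\varpi^{-1}\partial\,t^m\varpi\,\partial$ is admissible. Indeed it is regular, and on $\T$ we have $m=1$ and $t\varpi\to0$, so there are no boundary terms. Thus $e_\zeta(k)\le mk$.

2. If $\zeta$ is an atom, then $tL^kt$ is admissible, because its values vanish at $\zeta$. Thus $e_\zeta(k)\le k+2$.

3. Suppose that $\zeta\ne0,\infty$, that $\varpi$ is meromorphic at $\zeta$ with exponent $\alpha$, and that there is no jump. For an integer $q>|\alpha|$, the operator $t^q\varpi^{-1}\partial^{2k}t^q$ is admissible, with or without an atom. Thus $e_\zeta(k)$ is bounded in $k$.

4. Suppose that $\zeta\in\T$ is an atom with integer exponent $\alpha\ge0$. Conjugating by the square root of a holomorphic unit, we may replace $z^{-n}d\mu$ by
$$
 t^\alpha(c_+1_{t>0}+c_-1_{t<0})\,dt+M\delta_0,\qquad M\ne0,
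$$
with complex constants. Put $q=\alpha+2$ and
$$
 E=t\,\partial^{2q}\,t^{q-1}+\kappa\,t^{-\alpha}\partial\,t^{\alpha+1}\partial.
$$
This is a form of the Bessel-type operator of \cite{EM}. Integration by parts shows that the integral of $(Ef)g-f(Eg)$ against the above measure is
$$
 \big[(-1)^qq!\,(q-1)!\,(c_+-c_-)+\kappa M(\alpha+1)\big]\,(f'g-fg')(0).
$$
So $E$ is admissible for a suitable $\kappa$. Its principal symbol is $(t\tau^2)^q$, and that of $[E,[E,t]]$ is a non-zero multiple of $(t\tau^2)^{2q-1}$. Since $q$ and $2q-1$ are coprime, subadditivity gives $e_\zeta(k)\le k$ for all $k$ beyond a bound depending only on $\alpha$.

None of these estimates depends on $n$. In (A), estimates 1--3 give $\sum_\zeta e_\zeta(k)\le3k+C$. In (B), estimates 1, 2 and 4 give $\sum_\zeta e_\zeta(k)\le4k+4$ for all $k$, and $\sum_\zeta e_\zeta(k)\le4k$ for large $k$. In both cases \eqref{eq:RR} tends to infinity with $s$, uniformly in $n$. In (C), in (D), and in (B) without atoms, estimate 1 gives $\sum_\zeta e_\zeta(k)\le4k$ for all $k$, so $s=1$ suffices.
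\end{proof}

\end{document}
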